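\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{The Header Size of Broadcast Encryption\\ in Pairing-Free Generic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Public-key broadcast encryption over a cyclic group without a pairing is considered. A sender selects any subset of $N$ users and broadcasts a header from which these users, and no coalition of the others, can recover a session key. With a pairing, two group elements per header suffice. We ask whether an ordinary group can do the same. We work in Maurer's generic group model, where algorithms compute freely on bit strings but can only combine and compare group elements.

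The main result is a negative answer. Every scheme with polynomial-size keys and a constant number of group elements per header is broken with polynomially many group operations, even if the header also carries an arbitrarily long bit string. For schemes that decrypt without equality tests, we determine the optimal header size: it is $\Theta(N/\log m)$ group elements when the public key has $m\geq N^{1+c}$ elements. The lower bound persists for schemes that use equality tests if they have $\lambda\geq N\log(2q)$ bits of security, where $q$ bounds the number of tests. It also extends, as a bound on total length, to schemes whose decryption ends by hashing a group element.
\end{abstract}

\section{Introduction}
Broadcast encryption, introduced by Fiat and Naor \cite{FN}, lets a sender address a changing set of receivers over one public channel. The payload is encrypted once under a session key. The cost of access control is therefore the length of the \emph{header} that delivers this key to the authorized users.

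Boneh, Gentry and Waters \cite{BGW} used a bilinear pairing to obtain headers of two group elements, with a public key linear in the number $N$ of users. The schemes known in ordinary Diffie--Hellman groups have much longer headers. The scheme of Naor and Pinkas \cite{NP} uses $O(t)$ elements to exclude $t$ users. Subset-cover schemes \cite{NNL,DF} and multi-recipient ElGamal encryption \cite{Kur,BBS} also have headers that grow almost linearly in $N$ in the worst case.

Earlier lower bounds do not explain this gap. Luby and Staddon \cite{LS} treat schemes that encrypt under keys selected from a set system. Gay, Kerenidis and Wee \cite{GKW} bound the information-theoretic protocols behind a class of pairing-based constructions. The standard way to show that a group does not suffice for a task is to use a generic group model, either that of Shoup \cite{Shoup} or that of Maurer \cite{Maurer}. Impossibility results of this kind are known for signatures \cite{DHH}, vector commitments \cite{CFGG} and identity-based encryption \cite{PRV,SS,Zha}. The last of these use the fact that identities outnumber the group elements in the public key. They do not apply once the public key may contain $N$ or more elements, as it does in \cite{BGW}. We know of no earlier lower bound on the header in this setting.

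As an example, take $N=2$ and publish three ElGamal keys, one for each of the sets $\{1\}$, $\{2\}$ and $\{1,2\}$. Each user receives the secret keys of the sets that contain it, and every header is a single ElGamal ciphertext. For general $N$ this idea needs $2^N-1$ public elements. At the other extreme, one key per user gives a short public key and a header of $N+1$ elements. Splitting the users into blocks interpolates between the two, and a polynomial-size public key then saves a logarithmic factor. Can some other construction keep the public key polynomial and the header constant?

We show that no generic construction can. The contributions are as follows.
\begin{enumerate}
\item We characterize, up to constant factors, the tradeoff between public key size and header size for schemes that decrypt without equality tests. The block construction is optimal when the public key has at least $N^{1+c}$ elements.
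\item We give a key recovery attack on arbitrary schemes in Maurer's model. It is polynomial whenever the header has a constant number of group elements. Since it recovers the session key, hashing this key afterwards does not help.
\item We extend the attack to schemes in which each user ends decryption by hashing a group element of its own, as in hashed multi-recipient ElGamal.
\end{enumerate}
Two cases are not settled. We do not treat Shoup's model, in which algorithms may use the encodings of group elements arbitrarily; see \cite{Zha} for the difference between the models. Also, when the number of header elements grows and decryption makes many equality tests, our attack is superpolynomial.

Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:converse} develops the attack and proves the first theorem. Section~\ref{sec:ach} gives the matching schemes and Section~\ref{sec:concl} concludes. The remaining proofs are in the Appendix.

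\section{System Model}\label{sec:model}
Fix a prime $p$ and let $\F=\F_p$. We write the group additively and identify each element with its discrete logarithm in $\F$. An algorithm holds group elements through opaque handles. Given handles to $h\in\F^d$, it can form $v\cdot h$ for any $v\in\F^d$ that it knows, and it can \emph{test} whether $v\cdot h=0$. It has no other access to $h$. A vector $v$ with $v\cdot h=0$ is a \emph{relation} of $h$.

We charge only for tests. One test costs $O(d\log p)$ ordinary group operations, so this does not affect polynomial bounds. All random choices range over finite sets, and logarithms are to base $2$.

The setup is an arbitrary joint distribution of a public key and $N$ secret keys. The public key consists of a bit string $\pi$ and $m\geq2$ elements $s\in\F^m$, the first of which is the generator. The key of user $i$ consists of a bit string and $m'$ elements $s_i\in\F^{m'}$. We regard $\F^m$ as a subspace of $\F^{m+m'}$.

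Encryption takes the public key and a set $S\subseteq[N]$. It outputs a header consisting of a bit string $x$ and $R\geq1$ group elements. These elements have the form $As$, where the matrix $A\in\F^{R\times m}$ is known to the sender only.

Decryption by user $i\in S$ takes the public key, the user's key, $S$ and the header. Every element that it forms is described by a pair $(u,y)\in\F^R\times\F^{m+m'}$ and equals
\begin{align}
u\cdot As+y\cdot(s,s_i)=(uA+y)\cdot(s,s_i).\label{eq:elt}
\end{align}
Decryption makes at most $q\geq1$ tests and then forms one \emph{final element}. The scheme is \emph{test-free} if decryption makes no tests. We consider two kinds of schemes.
\begin{itemize}
\item \emph{Plain schemes.} Encryption also outputs a session key, consisting of a bit string $k$ and an element $e_1\cdot s$. Decryption is correct if it outputs $k$ and its final element is $e_1\cdot s$. The length of $x$ is unrestricted. Encryption of a bit string is the special case in which $k$ is a random message.
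\item \emph{Hashed schemes.} There is a random function $H$ on group elements, which the setup does not use. Encryption takes a uniform message $M$ of at least $3$ bits and may hash any elements $e_1\cdot s,e_2\cdot s,\ldots$. Decryption hashes its final element only, and is correct if it then outputs $M$. The lengths of $x$ and $M$ are fixed, and we put $B=|x|+R\log p+|M|$.
\end{itemize}
In a hashed scheme we let encryption draw the hash values itself. It tests each new element against those hashed earlier, reuses the value if there is a match, and otherwise draws a uniform value. The function $H$ is then uniform subject to these values. In both kinds of schemes we call the vectors $e_t\in\F^m$ \emph{marked}.

Let $q_e$ bound both the number of tests made by encryption and the number of marked vectors. Put
\begin{align}
\Phi=N+m+m'+R+q+q_e,\qquad \eps=1/100.
\end{align}
We require that for every $S$ and $i\in S$, decryption is correct with probability at least $1-\eps$, over all randomness including the setup.

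\subsection{Adversarial Model}
The adversary chooses $S$ before the setup. It receives the public key, the keys of all users outside $S$, and a header for $S$. It succeeds if it outputs the session key of a plain scheme, or the message of a hashed scheme. As usual in generic models, its computation on bit strings is unbounded.

For asymptotic statements we consider families indexed by a security parameter $\lambda$, with $\Phi\leq\lambda^{O(1)}$ and $N\geq\lambda^{\Omega(1)}$. A family is \emph{secure} if, for every polynomial and all large $\lambda$, no adversary making that many tests and hash queries succeeds with probability $1/4$. This requirement is weaker than the usual ones, so our lower bounds apply to those as well.

\section{Main Results}\label{sec:results}
All implied constants are absolute unless they are said to depend on a parameter or on a family of schemes.

\begin{Theo}\label{th:free}
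There is a constant $C$ such that every test-free plain scheme with $N\geq CR\log m$ admits an attack that makes $O(\Phi^3)$ tests and succeeds with probability at least $4/5$.
\end{Theo}

The proof is in Section~\ref{sec:converse}. The general attack has a parameter $n$ with $0<n\leq N/2$, the expected size of $S$. Given $n$, define
\begin{align}
\kappa=\frac{\log(100m)}{\log(N/n)},\qquad \ell=\lfloor\kappa(R+1)\rfloor+1.\label{eq:kappa}
\end{align}

\begin{Theo}\label{th:plain}
If $n\geq800\ell$, every plain scheme admits an attack that succeeds with probability at least $4/5$ and makes
\begin{align}
O(\Phi^4)\cdot(160000\,q)^{\ell+1}\label{eq:cost}
\end{align}
tests. If $n\geq40000\,q\ell$, then $O(\Phi^5)$ tests suffice.
\end{Theo}

\begin{Theo}\label{th:hash}
If in addition $n\geq2\cdot10^7\kappa B$, then Theorem~\ref{th:plain} holds for hashed schemes, with one hash query and success probability at least $1/4$.
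\end{Theo}

These theorems are proved in Appendices~\ref{app:plain} and~\ref{app:hash}. They have the following consequences, proved in Appendix~\ref{app:cor}.

\begin{Cor}\label{cor}
For families of schemes as in Section~\ref{sec:model}, with constants depending on the family:
\begin{enumerate}
\item No plain family with $R=O(1)$ is secure. No hashed family with $R=O(1)$ and $B\leq N^{1-c}$, for a constant $c>0$, is secure.
\item A secure plain family has $qR=\Omega(N/\log m)$. A secure hashed family has $qR+B=\Omega(N/\log m)$.
\item A plain family that resists attacks with $2^\lambda$ tests has
\begin{align}
R=\Omega\left(\frac{1}{\log m}\min\left\{N,\frac{\lambda}{\log(2q)}\right\}\right).
\end{align}
\end{enumerate}
\end{Cor}

The next theorem records the performance of the block construction.

\begin{Theo}\label{th:ach}
For $1\leq b\leq N$ there is a test-free plain scheme with $m\leq N2^b$ and $R=\lceil N/b\rceil+1$, against which $Q$ tests succeed with probability at most $2(Q+1)/p$. There is also a test-free hashed scheme with the same keys, $R=1$ and $|x|=\lceil N/b\rceil|M|$, against which $Q$ tests and hash queries succeed with probability at most $2^{-|M|}+2(Q+N)^2/p$.
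\end{Theo}

Thus, for fixed $c>0$, $N^{1+c}\leq m\leq2^N$ and large $p$, the optimal header of a test-free plain scheme has $\Theta(N/\log m)$ elements, with constants depending on $c$.

\begin{remark}
{\em A scheme that can exclude at most $t$ users gives a scheme for $t$ users, by always authorizing the others. The lower bounds therefore hold with $t$ in place of $N$. In particular, the header of \cite{NP} is optimal among test-free plain schemes up to a factor $O(\log m)$.}
\end{remark}

\section{Proof of Theorem~\ref{th:free} and Intuition behind the Converse Proofs}\label{sec:converse}
A secret key is useful because it lets its owner exploit relations among the public elements. In ElGamal encryption with public elements $(1,a)$, this is the relation $(a,-1)$. The attack has three ingredients.
\begin{itemize}
\item A corrupted key reveals the relations that its owner uses.
\item The relations that are shared by many users are all revealed by the corrupted keys, except with small probability.
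\item If two encryptions look the same to many users, then these users have relations in one subspace of dimension $R+1$. Most of those relations must be of the shared kind.
\end{itemize}
The adversary can therefore replace the unknown encryption by one that it samples itself.

We develop these steps for both kinds of schemes. Throughout, $n\geq800\ell$, and the adversary puts each user in $S$ independently with probability $\rho=n/N$.

\subsection{Learning the Relations of a User}
Learning by repeated simulation goes back to Impagliazzo and Rudich \cite{IR}, and is used for generic groups in \cite{PRV,SS,Zha}. We need it in the following form.

\begin{Lem}\label{lem:chain}
Let $Y_0\subseteq Y_1\subseteq\cdots$ be random subspaces of $\F^d$, and let $t$ be independent of them and uniform on $\{0,\ldots,100d-1\}$. Then $\Pr(Y_{t+1}\neq Y_t)\leq\eps$.
\end{Lem}
\begin{IEEEproof}
The dimension increases at most $d$ times.
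\end{IEEEproof}

Consider an encryption followed by a decryption by user $i$. The \emph{relations of this run} are
\begin{itemize}
\item the vectors $uA+y$ of the user's successful tests, and
\item the vectors $uA+y-e_t$, where $(u,y)$ describes the final element and this element equals $e_t\cdot s$.
\end{itemize}
By \eqref{eq:elt}, all of them are relations of $(s,s_i)$.

Anyone holding the key of user $i$ can produce such runs. In one \emph{trial}, draw a set from the law of $S$ conditioned on $i\in S$, encrypt to it, decrypt up to the final element, and record the relations of the run. A trial takes $O(\Phi)$ tests and does not query $H$. Draw $t$ uniformly from $\{0,\ldots,100(m+m')-1\}$, perform $t$ independent trials, and let $K_i$ be the span of the recorded relations. Put
\begin{align}
U_i=K_i\cap\F^m.
\end{align}
We define these spaces for all $N$ users, independently of $S$. The adversary computes them for the users outside $S$.

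Call a run \emph{good} if decryption is correct and all relations of the run lie in $K_i$. Given the keys, $K_i$ and $S$, let $\beta_i$ be the probability that a fresh run of user $i\in S$ is not good. Correctness and Lemma~\ref{lem:chain} give $\E[\beta_i\mid i\in S]\leq2\eps$. Let $\beta$ be the average of $\beta_i$ over $i\in S$. Then
\begin{align}
\E\big[\beta\cdot1\{|S|\geq n/2\}\big]\leq\frac2n\sum_{i=1}^N\rho\,\E[\beta_i\mid i\in S]\leq4\eps.\label{eq:beta}
\end{align}

\subsection{The Shared Relations}
The following lemma combines two standard ideas. The subspace $D$ is a member of the principal partition \cite{Fuj}. The decay argument is of the kind used to sample bases of matroids and polymatroids \cite{Karger,CCV}.

\begin{Lem}\label{lem:dense}
For any subspaces $U_1,\ldots,U_N$ of $\F^m$ there is a subspace $D$ with the following properties.
\begin{enumerate}
\item[(a)] For every subspace $W$, at most $\kappa\dim W$ users $i$ have $U_i\cap W\not\subseteq D$.
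\item[(b)] With probability at least $1-m\rho^\kappa=1-\eps$ over $S$, we have $D\subseteq\sum_{j\notin S}U_j$.
\end{enumerate}
\end{Lem}
\begin{IEEEproof}
Let $D$ maximize
\begin{align}
f(D)=\sum_{i=1}^N\dim(U_i\cap D)-\kappa\dim D.
\end{align}
From $f(D+W)\leq f(D)$ we obtain
\begin{align}
\sum_i\big[\dim(U_i\cap(D+W))-\dim(U_i\cap D)\big]\leq\kappa\dim W.
\end{align}
Every term is nonnegative, and a user with $U_i\cap W\not\subseteq D$ contributes at least $1$. This proves (a).

For a subspace $V\subseteq D$, the inequality $f(V)\leq f(D)$ reads
\begin{align}
\sum_i\dim\frac{(U_i\cap D)+V}{V}\geq\kappa\dim\frac DV.\label{eq:quot}
\end{align}
Give the users independent exponential arrival times of rate $1$. Let $V_\tau$ be the sum of the spaces $U_i\cap D$ over the users that have arrived by time $\tau$, and let $X_\tau=\dim(D/V_\tau)$.

The arrival of user $i$ lowers $X_\tau$ by the $i$th term of \eqref{eq:quot} with $V=V_\tau$. This term is zero for users that have already arrived. Hence
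\begin{align}
\frac{d}{d\tau}\E X_\tau\leq-\kappa\,\E X_\tau,\qquad\text{so that}\qquad\E X_\tau\leq me^{-\kappa\tau}.
\end{align}
When $e^{-\tau}=\rho$, the set of users that have not arrived has the law of $S$. Markov's inequality proves (b).
\end{IEEEproof}

We apply the lemma to the learned spaces $U_i$. Call the outcome of the setup, the trials and the choice of $S$ \emph{favorable} if $|S|\geq n/2$ and $D\subseteq\sum_{j\notin S}U_j$. Chebyshev's inequality gives $\Pr(|S|<n/2)\leq4/n\leq\eps$. The outcome is therefore favorable with probability at least $1-2\eps$.

\subsection{An Ideal Game without Keys}
For a subspace $K\subseteq\F^m$ and a budget $Q$, define the following \emph{ideal game}. Encryption is run on $(\pi,S)$, but its test $v$ is answered ``yes'' exactly when $v\in K$. Let $\omega$ denote its complete execution. A strategy sees $x$ and makes at most $Q$ tests $(u,v)\in\F^R\times\F^m$. Such a test is answered ``yes'' exactly when $uA+v\in K$. The strategy wins as follows.
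\begin{itemize}
\item For a plain scheme, it outputs $k$ and a pair $(u,v)$ with $uA+v-e_1\in K$.
\item For a hashed scheme, it either outputs $M$, or outputs a pair $(u,v)$ and a function $g$. In the second case it wins if, for some $t$, we have $uA+v-e_t\in K$ and $g$ maps the hash value of $e_t$ to $M$.
\end{itemize}
This finite game depends only on $(\pi,S,K,Q)$. The adversary can compute an optimal strategy without making any tests. Let $\mathrm{val}(K)$ be its winning probability.

The adversary now rehearses. It starts from $K^{(0)}=\sum_{j\notin S}U_j$. In rehearsal $t$, it encrypts to $S$ and runs the optimal strategy for $K^{(t)}$, answering all tests in the real group. It knows $A$ in a rehearsal, so it can write every successful test as a relation of $s$. Adding these relations to $K^{(t)}$ gives $K^{(t+1)}$.

The adversary stops at a uniform $t\in\{0,\ldots,100m-1\}$ and sets $K=K^{(t)}$. It runs the optimal strategy for $K$ on the challenge header and forms the element $u\cdot As+v\cdot s$ described by its output. For a hashed scheme, it hashes this element and applies $g$, unless the strategy has output a message. In total it makes $O(\Phi^3+\Phi Q)$ tests.

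Given everything before the challenge, let $\gamma$ be the probability that the challenge encryption or the strategy makes a successful test outside $K$. Lemma~\ref{lem:chain} gives $\E\gamma\leq\eps$. If there is no such test, all real answers agree with the ideal ones. A win in the ideal game is then a real success, because $K$ consists of relations of $s$. Hence
\begin{align}
\Pr(\text{success})\geq\E\big[(\mathrm{val}(K)-\gamma)\cdot1\{\text{favorable}\}\big].\label{eq:real}
\end{align}

\subsection{Recovering the Session Key}
Fix a favorable outcome and the space $K$, so that $D\subseteq K$. To bound $\mathrm{val}(K)$ from below, it is enough to exhibit one strategy. \emph{This strategy may depend on all the secret keys and on all the spaces $K_i$.} These are now constants, and the ideal game does not depend on them. The adversary does not need to know them, since its optimal strategy does at least as well.

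Couple the ideal game with the real experiment by using the same encryption coins. Suppose a strategy draws decryption coins for every $i\in S$ and produces a \emph{simulated run} of each user, answering the user's tests in some way. Let the real users use the same coins. For a uniform $i\in S$, chosen independently of everything else, let $\mathcal G$ be the event that
\begin{itemize}
\item the ideal and the real encryption coincide,
\item the simulated and the real run of user $i$ coincide up to the final element, and
\item the real run of user $i$ is good.
\end{itemize}
We say that the strategy \emph{simulates with error $\theta$} if $\Pr(\mathcal G)\geq1-\theta$.

\begin{Lem}\label{lem:end}
For a plain scheme, if some strategy simulates with error $\theta$, then $\mathrm{val}(K)\geq1-2\theta-\eps$.
\end{Lem}
\begin{IEEEproof}
Let $k_i$ be the string output by the simulated run of user $i$, and let $(u_i,y_i)$ describe its final element. Let $\mathcal E_i(\omega)$ be the event
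\begin{align}
k_i=k\qquad\text{and}\qquad u_iA+y_i-e_1\in K_i.
\end{align}
It is implied by $\mathcal G$.

The strategy draws an execution $\omega'$ from the conditional law of $\omega$ given its view. We use primes for the variables of $\omega'$. It then picks a uniform $i\in S$ and outputs $k_i$ and the pair $(u_i,\,e_1'-u_iA')$.

The executions $\omega$ and $\omega'$ have the same joint law with the view. So $\mathcal E_i(\omega)$ and $\mathcal E_i(\omega')$ both hold with probability at least $1-2\theta$. In that case the user's own term $y_i$ cancels, and
\begin{align}
z=u_i(A-A')-(e_1-e_1')\in K_i\cap\F^m=U_i.
\end{align}
The vector $z$ lies in the space $W$ spanned by $e_1-e_1'$ and the rows of $A-A'$. This space has dimension at most $R+1$ and does not depend on $i$. By Lemma~\ref{lem:dense}(a), we have $z\in D\subseteq K$ unless $i$ is one of at most $\kappa(R+1)\leq\eps|S|$ users. Finally, $z\in K$ says precisely that the output pair wins.
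\end{IEEEproof}

If $\theta\leq\gamma+\beta+2\eps$ for every favorable outcome, then \eqref{eq:beta}, \eqref{eq:real} and Lemma~\ref{lem:end} give
\begin{align}
\Pr(\text{success})\geq\E\big[(1-3\gamma-2\beta-5\eps)\cdot1\{\text{favorable}\}\big]\geq1-18\eps>4/5.\label{eq:final}
\end{align}

\begin{IEEEproof}[Proof of Theorem~\ref{th:free}]
Take $n=N/2$. Then $\ell=O(R\log m)$, so $n\geq800\ell$ if $C$ is large enough. In a test-free scheme, a user's run is determined by $x$, its key and its coins. The strategy can therefore produce it with $Q=0$ tests and with error at most $\gamma+\beta$. Now apply \eqref{eq:final}.
\end{IEEEproof}

\section{Achievability Proofs}\label{sec:ach}
We prove Theorem~\ref{th:ach}. The schemes combine a subset cover \cite{FN,LS} with reuse of the ElGamal randomness \cite{Kur,BBS}.

Split the users into $\lceil N/b\rceil$ blocks of size at most $b$. For every nonempty subset $J$ of a block, choose a uniform scalar $a_J\in\F$. Publish it as a group element and give it as a scalar to the members of $J$. Together with the generator, this gives $m\leq N2^b$ public elements.

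Given $S$, call the nonempty intersections of $S$ with the blocks \emph{active}. Each authorized user lies in one active set. No user outside $S$ knows $a_J$ for an active $J$. Headers are padded with zeros for blocks that miss $S$.

\subsection{Plain Schemes}
The sender picks uniform $r,w\in\F$ and uses the element $w$ as the session key. The header consists of the element $r$ and the elements $w+ra_J$ for the active sets $J$. A member of $J$ recovers $w$ by one linear combination.

Regard $r$, $w$ and the scalars unknown to the adversary as indeterminates. Every element that the adversary can form is a polynomial of degree at most $2$. None of them is the polynomial $w$, because each monomial $ra_J$ occurs in only one header element.

Answer the tests according to equality of polynomials, and choose the values of the indeterminates afterwards. By the Schwartz--Zippel lemma \cite{Schwartz}, each test has a different real answer with probability at most $2/p$. The output equals $w$ with probability at most $2/p$. This gives the bound $2(Q+1)/p$.

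\subsection{Hashed Schemes}
The header consists of the element $r$ and the strings $H(ra_J)\oplus M$ for the active sets $J$, where hash values have $|M|$ bits. The adversary can form only polynomials of degree at most $1$, so it cannot form any $ra_J$.

Its tests, together with the comparisons among all hashed elements, number at most $(Q+N)^2$. Unless one of them has a real answer different from its formal answer, the adversary's view is independent of $M$. The stated bound follows as before.

\section{Conclusion}\label{sec:concl}
We have shown that broadcast encryption with polynomial-size keys and a constant number of group elements per header is impossible in Maurer's model of pairing-free groups. The same holds, for headers of $N^{1-c}$ bits, when each user may hash one element at the end of decryption. For test-free plain schemes with $m\geq N^{1+c}$, the optimal header has $\Theta(N/\log m)$ elements. It remains open whether the factor $q$ in Corollary~\ref{cor}(2) can be removed, and whether the bounds extend to Shoup's model.

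\section{Appendix}
\subsection{Proof of Theorem~\ref{th:plain}: Decryption with Equality Tests}\label{app:plain}
Fix a favorable outcome and $K$. Put
\begin{align}
\eta=\begin{cases}\eps^2/(2q)&\text{if }n\geq40000\,q\ell,\\[2pt]
\big(\eps^2/(16q)\big)^{\ell+1}&\text{otherwise,}\end{cases}
\qquad T=\left\lceil\frac{R}{\eps\eta}\right\rceil.
\end{align}

\begin{Lem}\label{lem:sim}
For plain and hashed schemes, some strategy with $Q=NqT$ tests simulates with error at most $\gamma+\beta+2\eps$.
\end{Lem}

Theorem~\ref{th:plain} follows from this lemma and \eqref{eq:final}, since the attack makes $O(\Phi^3+\Phi Q)=O(\Phi^4/\eta)$ tests.

\begin{IEEEproof}
The strategy draws the users' coins once, at the start. It maintains a subspace $\mathcal N\subseteq\F^R\times\F^m$ of pairs $(u,v)$ known to satisfy $uA+v\in K$. Initially $\mathcal N=\{0\}\times K$. Let $\mathcal N_1$ be the projection of $\mathcal N$ to $\F^R$.

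\emph{Simulated runs.} The current simulated run of user $i$ answers a test $(u,y)$ with ``yes'' exactly when
\begin{align}
(u,y)\in\mathcal N+(\{0\}\times K_i).\label{eq:rule}
\end{align}
These runs are determined by the strategy's view. Call a test a \emph{miss} if it is answered ``no'' although $uA+y\in K_i$.

A miss has $u\notin\mathcal N_1$. Indeed, if $(u,v)\in\mathcal N$ for some $v$, then $y-v\in K+K_i$. Since $\{0\}\times K\subseteq\mathcal N$, this would imply \eqref{eq:rule}.

Let $j_i\in\{1,\ldots,q\}$ be the position of the first miss in the run of user $i$, and let $j_i=0$ if there is none. Let $X$ be the number of users in $S$ with $j_i\neq0$.

\emph{One round.} If the conditional expectation of $X$ given the view is at most $\eps|S|$, the strategy stops. Otherwise it performs the following round.
\begin{itemize}
\item It draws $\omega'$ from the conditional law of $\omega$ given its view.
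\item For every test $(u,y)$ in every current simulated run, it makes the test $(u,-uA')$.
\item It adds the successful pairs to $\mathcal N$ and recomputes the simulated runs.
\end{itemize}
It performs at most $T$ rounds, and so makes at most $NqT$ tests.

\emph{Progress.} We claim that, conditionally on the view before a round, the round increases $\dim\mathcal N_1$ with probability at least $\eta$. Given this view, $\omega$ and $\omega'$ are independent and identically distributed. Define $j_i'$ from $\omega'$, and let $Y$ be the number of users with $j_i=j_i'\neq0$.

For such a user, let $(u,y)$ be the test at position $j_i$. Both $uA+y$ and $uA'+y$ lie in $K_i$, so
\begin{align}
u(A-A')\in U_i\cap W,
\end{align}
where $W$ is the row space of $A-A'$. If $Y\geq\ell>\kappa R$, Lemma~\ref{lem:dense}(a) shows that $u(A-A')\in D\subseteq K$ for at least one of these users. The test $(u,-uA')$ then succeeds, and $u\notin\mathcal N_1$. It remains to prove $\Pr(Y\geq\ell)\geq\eta$, knowing that $\E X>\eps|S|$.

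First suppose that $n\geq40000\,q\ell$, so that $\ell\leq\eps^2|S|/(2q)$. By the Cauchy--Schwarz inequality,
\begin{align}
\E Y=\sum_{i\in S}\sum_{j=1}^q\Pr(j_i=j)^2\geq\frac{(\E X)^2}{q|S|}\geq\frac{\eps^2|S|}{q}.
\end{align}
Since $\E Y\leq\ell+|S|\Pr(Y\geq\ell)$, we obtain $\Pr(Y\geq\ell)\geq\eps^2/(2q)$.

In general we have $\ell\leq\eps|S|/4$. Also $X\geq\eps|S|/2$ with probability at least $\eps/2$. Let $I$ be a uniform $\ell$-element subset of $S$, and let $p_I$ be the probability that $j_i\neq0$ for all $i\in I$. Then
\begin{align}
\E p_I\geq\frac\eps2\left(\frac{\eps|S|/2-\ell}{|S|}\right)^{\ell}\geq\frac\eps2\left(\frac\eps4\right)^\ell.
\end{align}
For fixed $I$, the vector $(j_i)_{i\in I}$ has at most $q^\ell$ values with no zero entry. Hence $j_i=j_i'\neq0$ holds for all $i\in I$ with probability at least $p_I^2/q^\ell$. By Jensen's inequality,
\begin{align}
\Pr(Y\geq\ell)\geq\frac{(\E p_I)^2}{q^\ell}\geq\left(\frac{\eps^2}{16q}\right)^{\ell+1}.
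\end{align}
This proves the claim.

\emph{Termination.} The dimension of $\mathcal N_1$ increases at most $R$ times, so the expected number of rounds is at most $R/\eta$. All $T$ rounds are therefore performed with probability at most $\eps$. Otherwise the stopping rule was met. It follows that the last simulated run of a uniform user contains a miss with probability at most $2\eps$.

\emph{Agreement with the real run.} Except with probability $\gamma+\beta+2\eps$, the two encryptions coincide, the real run of user $i$ is good, and its simulated run has no miss. Suppose that the two runs then differ, and consider the first test $(u,y)$ at which they do.

If the simulated answer is ``yes'', then $uA+y\in K+K_i$ is a relation of $(s,s_i)$, and the real answer is ``yes'' as well. So the real answer must be ``yes'' and the simulated answer ``no''. As the real run is good, $uA+y\in K_i$. The test is thus a miss, which is a contradiction. Hence $\mathcal G$ holds.
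\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:hash}: Hashed Schemes}\label{app:hash}
Fix a favorable outcome and $K$, and use the simulation of Lemma~\ref{lem:sim}, with $\theta=\gamma+\beta+2\eps$. The simulated run of user $i$ ends with a pair $(u_i,y_i)$ and a function $g_i$ from hash values to messages.

Put $\delta=\eps^2/(3B)$. For a given header and given user coins, call a group element \emph{popular} if it is the final element of the real runs of more than $\delta|S|$ users in $S$. There are at most $1/\delta$ popular elements. For a uniform $i\in S$, split the event that its real decryption is correct into two parts:
\begin{itemize}
\item $\mathcal A_1$: its final element is popular and was hashed by the encryption;
\item $\mathcal A_2$: this is not the case.
\end{itemize}
We give one strategy for each part.

\emph{Popular elements.} For an ideal execution $\omega$, let $\mathcal P(\omega)$ be the set of indices $t$ for which $e_t\cdot s$ is popular for the header $(x,As)$. We keep only the first index for each group element, so $|\mathcal P(\omega)|\leq1/\delta$. Let $\mathcal E_i(\omega)$ be the event that, for some $t\in\mathcal P(\omega)$,
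\begin{align}
u_iA+y_i-e_t\in K_i\quad\text{and $g_i$ maps the hash value of $e_t$ to $M$.}
\end{align}
Let $a$ be its probability for a uniform $i\in S$. Then $a\geq\Pr(\mathcal G\cap\mathcal A_1)$.

The first strategy draws $\omega'$ from the conditional law of $\omega$ given its view, and picks a uniform $i\in S$. If $\mathcal E_i(\omega')$ holds with index $t'$, it outputs $(u_i,\,e'_{t'}-u_iA')$ and $g_i$.

By conditional independence and Jensen's inequality, $\mathcal E_i(\omega)$ and $\mathcal E_i(\omega')$ both hold with probability at least $a^2$. In that case
\begin{align}
z=u_i(A-A')-(e_t-e'_{t'})\in U_i\cap W.
\end{align}
Here $W$ is spanned by the rows of $A-A'$ and by the marked vectors indexed by $\mathcal P(\omega)$ and $\mathcal P(\omega')$. It does not depend on $i$, and the hypothesis on $n$ gives
\begin{align}
\kappa\dim W\leq\kappa(R+2/\delta)\leq60001\,\kappa B\leq\eps|S|.
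\end{align}
The strategy wins when $z\in D$. By Lemma~\ref{lem:dense}(a), its winning probability is at least
\begin{align}
a^2-\eps\geq a-\tfrac14-\eps.\label{eq:s1}
\end{align}

\emph{Other elements.} The second strategy applies $g_i$ to a fresh uniform hash value, for a uniform $i\in S$. Let $\mathcal F$ be the event that the \emph{real} run of user $i$ outputs $M$ when given this fresh value. We claim that
\begin{align}
\Pr(\mathcal F)\geq\Pr(\mathcal A_2)-2\eps.\label{eq:fresh}
\end{align}

Suppose first that the final element is popular but was not hashed by the encryption. This event is determined by the encryption, the users' coins and $i$. Given these, the true hash value is uniform, so replacing it by a fresh one does not change the probability of decrypting correctly.

For unpopular elements, fix the users' coins, and fix any header and message. These determine the final elements and the decoding functions. Count the users that have an unpopular final element and output the given message. As a function of $H$, this count is a sum of independent terms, one for each element. Their ranges are at most $\delta|S|$ and sum to at most $|S|$.

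By Hoeffding's inequality \cite{Hoeffding}, the count exceeds its mean by $\eps|S|$ with probability at most $e^{-2\eps^2/\delta}=e^{-6B}$. There are at most $2^B$ choices of header and message, and $2^Be^{-6B}\leq\eps$. So, with probability at least $1-\eps$, no such excess occurs for any choice, including the one produced by the encryption. The mean is the expected count with fresh hash values. Adding the two cases proves \eqref{eq:fresh}.

Since $\mathcal G\subseteq\mathcal A_1\cup\mathcal A_2$, we have $\Pr(\mathcal A_2)\geq1-\theta-a$. The second strategy wins on $\mathcal F\cap\mathcal G$. Its winning probability is therefore at least
\begin{align}
1-a-2\theta-2\eps.\label{eq:s2}
\end{align}

Averaging \eqref{eq:s1} and \eqref{eq:s2} gives $\mathrm{val}(K)\geq\frac38-\theta-\frac32\eps$. By \eqref{eq:beta} and \eqref{eq:real},
\begin{align}
\Pr(\text{success})\geq\E\left[\left(\tfrac38-2\gamma-\beta-\tfrac72\eps\right)\cdot1\{\text{favorable}\}\right]\geq\tfrac38-12\eps>\tfrac14.
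\end{align}
The number of tests is the same as in Theorem~\ref{th:plain}.

\subsection{Proof of Corollary~\ref{cor}}\label{app:cor}
For part 1, take $n=N^{1-c/2}$, where we may assume $c\leq1$ and use $c=1$ for plain schemes. Since $m\leq N^{O(1)}$, both $\kappa$ and $\ell$ are bounded. For large $\lambda$ the hypotheses of Theorems~\ref{th:plain} and~\ref{th:hash} hold, and \eqref{eq:cost} is polynomial.

For parts 2 and 3, take $n=N/2$, so that $\kappa=O(\log m)$ and $\ell=O(R\log m)$. If the bound in part 2 fails by a sufficiently large constant factor, then $n\geq40000\,q\ell$. In the hashed case we also have $n\geq2\cdot10^7\kappa B$. The attack then makes $O(\Phi^5)$ tests.

For part 3, either $800\ell>N/2$, or the quantity in \eqref{eq:cost} exceeds $2^\lambda$. Since $\log\Phi=O(\log\lambda)$, the second case gives $\lambda=O(\ell\log(2q))$. In both cases the stated bound follows.

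\end{document}
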